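\documentclass[11pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Liouville theorems for CR invariant equations]{Liouville theorems and local
gradient estimates for fully nonlinear CR invariant equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\grad}{\nabla_{\!H}}
\newcommand{\hess}{\nabla^2_{\!H,s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textbf{Remark}}

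\begin{document}

\begin{abstract}
We determine which degenerate elliptic CR invariant equations
$A^u\in\partial\Sigma$ on the Heisenberg group have the Liouville property. All
positive continuous entire viscosity solutions are constant if and only if one
explicit matrix does not lie on the boundary of the cone $\Sigma$. No symmetry or
growth condition is imposed on the solutions, and no convexity or strict
ellipticity on the equation. Under the same condition we prove local gradient
estimates, which depend only on an upper bound of the solution, for fully
nonlinear CR Yamabe equations on pseudohermitian manifolds. We also obtain a
B\^ocher type theorem and classify the solutions on the punctured group. All the
results apply to $\sigma_k$ for every $1\le k\le 2n$.
\end{abstract}

\maketitle

\section{\textbf{Introduction and main results}}\label{intro}

In conformal geometry and in CR geometry alike, a priori estimates rest on the
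classification of entire solutions on the flat model, which is $\R^m$ in the first
case and the Heisenberg group $\h^n$ in the second. For the scalar curvature the
two theories now run in parallel. Jerison and Lee \cite{JL} classified the positive
finite energy solutions of the CR Yamabe equation on $\h^n$. The energy assumption
was removed for $n=1$ by Catino, Li, Monticelli and Roncoroni \cite{CLMR}, weakened
for $n\ge2$ in that paper and by Flynn and V\'etois \cite{FV}, and removed for all
$n$ in a recent preprint of J.~Li \cite{JLi}.

For fully nonlinear equations much more is known on the conformal side. A.~Li and
Y.Y.~Li \cite{LL} showed that the conformally invariant operators of second order
on $\R^m$ are the symmetric functions of the eigenvalues $\lambda$ of the Schouten
tensor. The nonlinear counterparts of the Laplace equation are then the degenerate
elliptic equations $\lambda\in\partial\Gamma$, where $\Gamma$ is a cone. Their
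positive entire solutions were shown to be constant by Chang, Gursky and Yang
\cite{CGY} for $\sigma_2$ in dimension four, and by Y.Y.~Li \cite{Li} for locally
Lipschitz viscosity solutions and general convex cones. Li, Nguyen and Wang
\cite{LNW} extended this to continuous solutions. In \cite{Li} the Liouville
theorem is used to prove local gradient estimates under a one-sided bound, which
Guan and Wang \cite{GW} had found for $\sigma_k$. Li and Nguyen \cite{LN} proved
Harnack inequalities and B\^ocher type theorems. Finally Chu, Li and Li \cite{CLL}
showed that, for cones which need not be convex, the Liouville theorem holds exactly
when $(1,-1,\dots,-1)\notin\partial\Gamma$.

The CR invariant operators of second order on $\h^n$ were determined by Li and
Monticelli \cite{LM}, who also proved comparison principles for classical solutions.
Comparison principles for viscosity solutions are due to Li and Wang \cite{LW}, and
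B.~Wang \cite{W} proved a Liouville theorem for cylindrically symmetric viscosity
solutions. For Liouville theorems concerning other fully nonlinear operators on
$\h^n$ see \cite{BG} and \cite{ZZ}. As far as we know, the Liouville problem for the
degenerate CR invariant equations has remained open for solutions without symmetry,
even for $\sigma_k$ with $2\le k\le n$, and so has the problem of local gradient
estimates. The general Euclidean theorems depend on the method of moving spheres,
which uses that an inversion fixes a sphere pointwise. The CR inversion does not do
so. See \cite{BP} for the use of moving planes under symmetry assumptions, and
\cite{Liu} for a recent proposal in the semilinear case.

In this paper we solve both problems, under a condition which is necessary and
sufficient, by an argument that uses no reflections.

\subsection{\textbf{The Liouville theorem on $\h^n$}}

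Let $n\ge1$, let $\Sym$ be the space of real symmetric $2n\times2n$ matrices, let $I$
be the identity, and put
\[
J:=\begin{pmatrix}0_n&I_n\\-I_n&0_n\end{pmatrix},\qquad
\U:=\{U\in O(2n)\,:\,UJ=JU\}.
\]
We write the points of $\h^n=\R^{2n}\times\R$ as $\xi=(z,t)$, $z=(x,y)$, and use the
group law $(z,t)\circ(z',t')=(z+z',\,t+t'+2\ip{Jz}{z'})$, for which
\[
X_j=\partial_{x_j}+2y_j\partial_t,\qquad X_{n+j}=\partial_{y_j}-2x_j\partial_t,
\qquad T=\partial_t
\]
are left invariant. Let $Q=2n+2$ and $\delta_r(z,t)=(rz,r^2t)$. The gauge
$\rho(\xi)=(|z|^4+t^2)^{1/4}$ defines the distance
$d_H(\xi,\eta)=\rho(\eta^{-1}\circ\xi)$, whose open balls are denoted by $D_r(\xi)$,
with $D_r:=D_r(0)$. We set $\grad w=(X_iw)_i$ and
$\hess w=\frac12(X_iX_jw+X_jX_iw)_{i,j}$.

For a positive function $u$ we always write $w:=\frac{2}{Q-2}\log u=\frac1n\log u$.
In this variable the matrix introduced in \cite{LM} is
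\begin{equation}\label{Au}
A^u=e^{-2w}\A[w],\qquad \A[w]:=-\hess w+\Lambda(\grad w),
\end{equation}
where
\[
\Lambda(p):=p\otimes p-Jp\otimes Jp-\tfrac12|p|^2I .
\]
It is proved in \cite{LM} that every CR invariant operator of second order is a
function of $A^u$, and that this function is invariant under conjugation by $\U$.
Throughout the paper $F:\Sym\to\R$ is a continuous function such that
\begin{align}
F(c\,U^TAU)&=c\,F(A)&&\text{for all }c>0,\ U\in\U,\label{F1}\\
F(A+P)&\ge F(A)+s&&\text{whenever }P\ge sI,\ s\ge0.\label{F2}
\end{align}

\begin{rem}\label{cones}
Let $\Sigma\ne\Sym$ be a nonempty open set such that $c\,U^TAU+P\in\Sigma$ for all
$A\in\Sigma$, $c>0$, $U\in\U$ and $P\ge0$. Then
$F_\Sigma(A):=\sup\{s:A-sI\in\Sigma\}$ is finite and continuous, satisfies \eqref{F1}
and \eqref{F2}, is positive exactly on $\Sigma$ and vanishes exactly on
$\partial\Sigma$. Thus every equation $A^u\in\partial\Sigma$, however degenerate, has
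the form $F(A^u)=0$.

For $1\le k\le2n$ let $\sigma_k(A)$ be the $k$-th elementary symmetric function of the
eigenvalues of $A$, and let $\Sigma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Define
$F_k:=\sigma_k^{1/k}$ on $\Sigma_k$ and $F_k:=F_{\Sigma_k}$ elsewhere. Since
$\sigma_k^{1/k}$ is concave on $\Sigma_k$, the function $F_k$ satisfies \eqref{F1} and
\eqref{F2}. So does $A\mapsto-F_k(-A)$, which corresponds to negative curvature.
\end{rem}

\begin{defn}\label{visc}
An upper semicontinuous function $w$ is a subsolution of $F(\A[w])=f(\xi,w)$ if
$F(\A[\psi])\le f(\xi,\psi)$ at every point where a $C^2$ function $\psi$ touches $w$
from above. A lower semicontinuous function is a supersolution if the opposite
inequality holds at every point where $\psi$ touches it from below. A solution is a
continuous function with both properties. The same convention is used for the other
equations below, and a positive function $u$ is called a viscosity solution when
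$w=\frac1n\log u$ solves the corresponding equation.
\end{defn}

Fix a unit vector $e_*\in\R^{2n}$ and let
\[
\Lambda_*:=\Lambda(e_*).
\]
This matrix has the eigenvalue $\frac12$ on $e_*$, the eigenvalue $-\frac32$ on $Je_*$,
and the eigenvalue $-\frac12$ on the orthogonal complement of these two vectors.

\begin{thm}\label{liouville}
Let $F$ satisfy \eqref{F1} and \eqref{F2}. Every positive continuous viscosity
solution of
\[
F(A^u)=0\qquad\text{in }\h^n
\]
is constant if and only if $F(\Lambda_*)\ne0$. In particular the equation
$A^u\in\partial\Sigma$ has this property if and only if
$\Lambda_*\notin\partial\Sigma$.
\end{thm}

\begin{rem}\label{examples}
Since $\tr\Lambda_*=-n$, we have $F_k(\Lambda_*)<0$ for all $k$. Moreover, with
$j=2n-k$,
\[
\sigma_k(-2\Lambda_*)=\binom{2n-2}{k}+2\binom{2n-2}{k-1}-3\binom{2n-2}{k-2}
=\frac{(2n-2)!}{k!\,j!}\big[(j-k-1)(j+3k)+6k\big].
\]
As $j-k$ is even, this number is positive for $k\le n$ and negative for $k>n$. Hence
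$F_k(-\Lambda_*)>0$ for $k\le n$ and $F_k(-\Lambda_*)<0$ for $k>n$. The condition of the
theorem therefore holds for every $\sigma_k$ and for both signs of the curvature. In
$\R^m$, by contrast, it fails for negative curvature when $k=m/2$, see \cite{CLL}. The
condition also holds whenever $F(A)$ depends only on the Hermitian part
$\frac12(A+J^TAJ)$, because the Hermitian part of $\Lambda_*$ is $-\frac12I$.
\end{rem}

\subsection{\textbf{Local gradient estimates on pseudohermitian manifolds}}

Let $(M,\theta)$ be a smooth strictly pseudoconvex pseudohermitian manifold of dimension
$2n+1$, with Reeb field $T$ and complex structure $\mathcal J$ on $\ker\theta$. We
normalize the Levi metric as $\frac14d\theta(\cdot,\mathcal J\cdot)$ and extend it to a
Riemannian metric for which $T$ is a unit normal to $\ker\theta$. Given a smooth
symmetric bilinear form $B$ on $\ker\theta$, put
\[
A^u_\theta:=e^{-2w}\big(-\hess w+\Lambda(\grad w)+B\big).
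\]
Here $\hess$ is the symmetrized horizontal Hessian of the Tanaka--Webster connection,
and matrices are taken in an orthonormal frame $E_1,\dots,E_{2n}$ of $\ker\theta$ with
$E_{n+j}=\mathcal JE_j$. By \eqref{F1}, $F(A^u_\theta)$ does not depend on the frame.
When $B$ is the appropriate combination of the CR Schouten tensor and the torsion of
$\theta$, the formulae of Lee \cite{Lee} identify $A^u_\theta$ with the same combination
for $u^{2/n}\theta$. We allow any $B$.

\begin{thm}\label{gradient}
Let $F$ satisfy \eqref{F1}, \eqref{F2} and $F(\Lambda_*)\ne0$. Let
$\Omega'\Subset\Omega\subset M$ be open sets, let $h\in C^{0,1}(\Omega)$, and let $u$ be a
positive continuous viscosity solution of
\[
F(A^u_\theta)=h\qquad\text{in }\Omega.
\]
Assume that either $h\equiv0$ or $\|h\|_{C^{0,1}(\Omega)}\sup_\Omega u^{2/n}\le b_0$.
Then $u$ is locally Lipschitz and
\[
|\grad\log u|+|T\log u|\le C\qquad\text{a.e. in }\Omega',
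\]
where $C$ depends only on $F$, $(M,\theta)$, $B$, $\Omega$, $\Omega'$ and $b_0$.
\end{thm}

The constant does not depend on $\inf u$, the function $h$ may vanish or change sign, and
$F$ need not be concave or differentiable. If $F(\Lambda_*)=0$ the estimate fails for the
solutions $e^{j(x_1-1)}\le1$ of $F(A^u)=0$ in $D_1$.

\begin{cor}\label{harnack}
Let $F$ be as in Theorem \ref{gradient}. There is a constant $C=C(n,F)$ such that every
positive continuous viscosity solution of $F(A^u)=0$ in $D_R\subset\h^n$ satisfies
\[
R\,|\grad\log u|+R^2|T\log u|\le C\quad\text{a.e. in }D_{R/2},\qquad
\sup_{D_{R/2}}u\le C\inf_{D_{R/2}}u .
\]
\end{cor}

\subsection{\textbf{Solutions on a punctured ball and on $\h^n\setminus\{0\}$}}

For our last result we assume in addition that
\begin{equation}\label{F3}
F(A)\ge0\ \Longrightarrow\ \tr A\ge0,\qquad\text{and}\qquad F(-\Lambda_*)\ne0 .
\end{equation}
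The first condition implies $F(\Lambda_*)<0$. The continuous function
$\beta\mapsto F(-\Lambda_*-\beta e_*\otimes e_*)$ is nonincreasing, nonnegative at
$\beta=-\frac12$ and negative for $\beta>n$. Hence there is $\gamma\in[-\frac12,n]$ with
\begin{equation}\label{gamma}
F(-\Lambda_*-\gamma\,e_*\otimes e_*)=0,
\end{equation}
and $\gamma\neq0$ has the sign of $F(-\Lambda_*)$. By Remark \ref{examples} every $F_k$
satisfies \eqref{F3}, with $\gamma>0$ exactly when $k\le n$. For $k=1$ one has $\gamma=n$.

\begin{thm}\label{bocher}
Let $F$ satisfy \eqref{F1}, \eqref{F2} and \eqref{F3}, and let $u$ be a positive continuous
viscosity solution of $F(A^u)=0$ in $\Omega$.
\begin{itemize}
\item[i)] If $\Omega=D_1\setminus\{0\}$, then either $u$ or $\rho^{Q-2}u$ has a finite
positive limit at $0$. In the first case, if $\gamma>0$, then $u$ extends to a viscosity
solution in $D_1$.
\item[ii)] If $\Omega=\h^n\setminus\{0\}$, then
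$u=(c_1+c_2\,\rho^{-2\gamma})^{n/\gamma}$ for some $c_1,c_2\ge0$ with $c_1+c_2>0$. All these
functions are solutions.
\end{itemize}
\end{thm}

This is the CR counterpart of the symmetry theorem of \cite{Li} and of the leading order
asymptotics in \cite{LN}. We do not treat isolated singularities when $F(-\Lambda_*)=0$,
nor the classification of entire solutions of $F(A^u)=1$.

\medskip

Our starting point is the method of \cite{LM}: one moves a solution by CR maps close to the
identity, and one has a comparison principle that does not require strict ellipticity. We
use the CR group in three ways. First, in a doubling of variables we rotate the horizontal
space at one of the two points by $e^{\vartheta J}$. Because the group is not commutative,
this produces a definite term which controls vertical increments, and we obtain a Lipschitz
bound for solutions of small oscillation. Second, there is a one parameter group of CR maps
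which moves the center of a gauge ball vertically and its boundary horizontally. Comparison
along this group shows that entire Lipschitz solutions do not depend on $t$. Third, small
rotations and dilations rule out nonconstant Lipschitz solutions that do not depend on $t$.

Several ingredients are borrowed. The blow-up at the scale of the oscillation follows
\cite{Li}, and the form of the condition $F(\Lambda_*)\ne0$ is suggested by \cite{CLL}.
Doubling the variables after a change of unknown is the weak Bernstein method of Barles
\cite{Ba}; related changes of unknown appear in \cite{GV} and \cite{LNW}. The rotation in the
first step is an analytic version of the rotation couplings by which Kendall \cite{Ke}
controls L\'evy areas. The tilting argument in Lemma \ref{removable} comes from Caffarelli,
Li and Nirenberg \cite{CLN}; compare also \cite[Section 5]{LM}.

Section \ref{prelim} collects the invariance properties and the tools from viscosity theory.
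Theorems \ref{liouville}, \ref{gradient} and \ref{bocher} are proved in Sections \ref{sec3},
\ref{sec4} and \ref{sec5} respectively. Two computations are postponed to Section \ref{app}.

\section{\textbf{Notation and preliminary facts}}\label{prelim}

We write $|\cdot|$ for the Euclidean norm of a vector, including a point of
$\h^n=\R^{2n+1}$, and for the operator norm of a matrix. The map $e\mapsto\xi\circ(e,0)$ is
affine, and $\grad w(\xi)$, $\hess w(\xi)$ are the gradient and the Hessian of
$e\mapsto w(\xi\circ(e,0))$ at $e=0$.

\subsection{\textbf{Invariance}}

For $V=cU$ with $c>0$ and $U\in\U$ one has
\begin{equation}\label{equiv}
V^T\Lambda(p)V=\Lambda(V^Tp).
\end{equation}
Since $\U$ is transitive on the unit sphere, $\Lambda(p)+\beta\,p\otimes p$ is conjugate under
$\U$ to $|p|^2(\Lambda_*+\beta\,e_*\otimes e_*)$. We also note that
\begin{equation}\label{Lineq}
|\Lambda(p)|=\tfrac32|p|^2,\qquad p\otimes p-\Lambda(p)\ge\tfrac12|p|^2I .
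\end{equation}
The equation $F(A^u)=0$ reads
\begin{equation}\label{flat}
F(\A[w])=0 .
\end{equation}
It is preserved by left translations, by dilations and by the addition of constants.

Identify $z$ with $x+iy\in\C^n$ and let $\omega=t+i|z|^2$, so that $\rho^2=|\omega|$ and
\begin{equation}\label{dist}
d_H(\xi',\xi)^2=\big|\omega'-\bar\omega-2i\,z'\cdot\bar z\big| .
\end{equation}
A matrix $m=(m_{ij})\in SL(2,\R)$ acts on points and on functions by
\[
\psi_m(z,\omega)=\Big(\frac{z}{m_{21}\omega+m_{22}},\,
\frac{m_{11}\omega+m_{12}}{m_{21}\omega+m_{22}}\Big),\qquad
w_m=w\circ\psi_m-\log|m_{21}\omega+m_{22}| .
\]
This action is generated by the vertical translations and by the CR inversion
$\mathcal I(z,\omega)=(z/\omega,-1/\omega)$. By the transformation formulae in
\cite[Section 3]{LM}, the function $\hat u=\rho^{2-Q}\,u\circ\mathcal I$ satisfies
$A^{\hat u}=U^T(A^u\circ\mathcal I)U$ with $U=U(\xi)\in\U$. (There $\mathcal I$ is a product
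of two maps, each of which conjugates $A^u$ by an orthogonal matrix anticommuting with $J$.)
It follows, by continuity at the finitely many points where an intermediate map is singular,
that
\[
F(\A[w_m])=|m_{21}\omega+m_{22}|^{-2}\,F(\A[w])\circ\psi_m
\]
for $w\in C^2$, wherever $m_{21}\omega+m_{22}\ne0$. Applying this to test functions, we see
that $w\mapsto w_m$ preserves solutions of \eqref{flat}. In particular so does the Kelvin
transform
\[
\hat w:=w\circ\mathcal I-2\log\rho=(w+2\log\rho)\circ\mathcal I .
\]

\subsection{\textbf{Doubling of variables and comparison}}

For a $C^2$ function $\varphi(\xi,\eta)$ we define, at a given pair of points, vectors
$p_1,p_2\in\R^{2n}$ and a quadratic form $\varphi''$ by
\begin{equation}\label{expansion}
\varphi\big(\xi\circ(e_1,0),\eta\circ(e_2,0)\big)=\varphi(\xi,\eta)+\ip{p_1}{e_1}
-\ip{p_2}{e_2}+\tfrac12\varphi''(e_1,e_2)+o(|e_1|^2+|e_2|^2).
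\end{equation}
The next lemma is the theorem on sums \cite[Theorem 3.2]{CIL} in
$\R^{2n+1}\times\R^{2n+1}$, with the jets restricted to the horizontal spaces.

\begin{lem}\label{sums}
Let $G_1,G_2$ be continuous. Let $v_1$ be an upper semicontinuous viscosity solution of
$G_1(\xi,v,\grad v,\hess v)\le0$ and $v_2$ a lower semicontinuous viscosity solution of
$G_2(\xi,v,\grad v,\hess v)\ge0$. Suppose that $v_1(\xi)-v_2(\eta)-\varphi(\xi,\eta)$ has an
interior local maximum at $(\xi,\eta)$, near which $\varphi$ is $C^2$. Then for every
$\nu>0$ there are $S_1,S_2\in\Sym$ such that
\[
G_1(\xi,v_1(\xi),p_1,S_1)\le0\le G_2(\eta,v_2(\eta),p_2,S_2)
\]
and, for all $e_1,e_2\in\R^{2n}$,
\[
\ip{S_1e_1}{e_1}-\ip{S_2e_2}{e_2}\le\varphi''(e_1,e_2)+\nu(|e_1|^2+|e_2|^2).
\]
\end{lem}

The following comparison principle goes back to \cite{LM} for classical solutions and to
\cite{LW} for viscosity solutions. We include the short proof of the form that we need.

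\begin{lem}\label{comparison}
Let $\Omega\subset\h^n$ be open and bounded. Let $w_1$ and $-w_2$ be bounded and upper
semicontinuous on $\overline\Omega$, with $w_1$ a subsolution and $w_2$ a supersolution of
\eqref{flat} in $\Omega$. If $w_1\le w_2$ on $\partial\Omega$, then $w_1\le w_2$ in $\Omega$.
\end{lem}

\begin{proof}
For positive $\phi\in C^2$ let $A_\phi=\phi^2\A[-\log\phi]$. By \cite[Lemma 4.1]{LM}, if
$\alpha>0$ is small in terms of $\sup_\Omega|z|$ and $g=e^{\alpha|z|^2}$, then
\[
A_{\phi+\e g}\ge(1+\e g/\phi)A_\phi+\e\alpha g\phi\,I\qquad\text{in }\Omega,
\text{ for all }\e>0.
\]
We apply this to test functions. Since $w_2$ is bounded, we find that
$w_2^\e:=-\log(e^{-w_2}+\e g)$ is a viscosity solution of $F(\A[w]-c_\e I)\ge0$ for some
$c_\e>0$. Moreover $w_2^\e\to w_2$ uniformly as $\e\to0$.

If the lemma is false, we can fix $\e$ such that $w_1-w_2^\e$ does not attain its maximum on
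$\partial\Omega$. For $\varphi=j|\xi\circ\eta^{-1}|^2$ and $j$ large,
$w_1(\xi)-w_2^\e(\eta)-\varphi$ then has an interior maximum. This $\varphi$ is unchanged when
$\xi$ and $\eta$ are multiplied on the right by the same element, so $p_1=p_2=:p$ and
$\varphi''(e,e)=0$. Lemma \ref{sums} with $\nu=c_\e/4$ gives $S_1\le S_2+\frac12c_\e I$, and
\eqref{F2} yields the contradiction
\[
0\ge F(-S_1+\Lambda(p))\ge F(-S_2+\Lambda(p)-c_\e I)+\tfrac12c_\e>0.\qedhere
\]
\end{proof}

\subsection{\textbf{Equations with variable coefficients}}

In order to treat manifolds at the same time, we consider on open subsets of $\h^n$ the
equations
\begin{equation}\label{general}
F\Big(-a^T\,\hess w\,a+\Lambda(a^T\grad w)+\Gamma\,\grad w+B\Big)=f(\xi,w).
\end{equation}
Here $a(\xi)$ is a real matrix with $a^TJa=J$, $\Gamma(\xi):\R^{2n}\to\Sym$ is linear,
$B(\xi)\in\Sym$, and $f(\xi,\cdot)$ is defined on $\R$. For $b\ge1$ we say that
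\eqref{general} is \emph{of class $b$} if each of $a$, $\Gamma$, $B$, $f(\cdot,s)$ has norm at
most $b$ and varies by at most $b|\eta^{-1}\circ\xi|$ between any two points $\xi,\eta$, and if
$f$ is $b$-Lipschitz in its second variable. Since $a^{-1}=-Ja^TJ$, we then also have
$|a^{-1}|\le b$. Equation \eqref{flat} is of class $1$.

\begin{rem}\label{scaling}
Let $w$ solve an equation of class $b$ and let $0<r\le1$. Then $w(\xi_0\circ\delta_r\xi)-c$
solves the equation whose coefficients are $a$, $r\Gamma$, $r^2B$ and $r^2f(\cdot,\cdot+c)$,
evaluated at $\xi_0\circ\delta_r\xi$. Since $|\delta_r\zeta|\le r|\zeta|$, the Lipschitz
constants with respect to $\xi$ gain one more factor $r$. In particular the new equation is of
class $b$.
\end{rem}

\section{\textbf{Proof of Theorem \ref{liouville}}}\label{sec3}

We need three lemmas. The first two hold for every $F$ satisfying \eqref{F1} and \eqref{F2}.

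\begin{lem}\label{lipschitz}
Let $w\in C^0(\overline{D_2})$ solve an equation of class $b$ in $D_2$, and suppose that
$\osc_{D_2}w\le\frac14$. Then
\[
|w(\xi)-w(\eta)|\le C(n,b)\,|\eta^{-1}\circ\xi|\qquad\text{for all }\xi,\eta\in D_{1/2}.
\]
\end{lem}

\begin{proof}
In this proof $C$ and the constants implicit in $O(\cdot)$ depend only on $n$ and $b$.

\emph{Step 1: a change of unknown.} We may assume $0\le w\le\frac14$ and write
$w=v-\frac12v^2$ with $0\le v\le\frac12$. Dividing \eqref{general} by $1-v$, we see that $v$
solves
\begin{equation}\label{eqv}
F\Big(-a^T\,\hess v\,a+\mathcal L(v,a^T\grad v)+\Gamma\,\grad v+\frac{B}{1-v}\Big)
=\frac{f(\xi,v-\frac12v^2)}{1-v},
\end{equation}
where $\mathcal L(s,q)=(1-s)^{-1}q\otimes q+(1-s)\Lambda(q)$. By \eqref{equiv} and
\eqref{Lineq}, for $U\in\U$ and $0\le s\le\frac12$,
\begin{equation}\label{monotone}
U^T\mathcal L(s,q)U=\mathcal L(s,U^Tq),\qquad
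\partial_s\mathcal L(s,q)\ge\tfrac12|q|^2I .
\end{equation}

\emph{Step 2: the two point function.} Let $\chi=1-\rho^4$. The constants $\kappa\in(0,1]$
and $K_0\ge2/\kappa$ will be chosen at the end, in terms of $n$ and $b$. For $K\ge K_0$,
$\xi\in D_1$ and $\eta\in\overline{D_2}$, write $\eta^{-1}\circ\xi=(z,\tau)$ and put
\[
\varphi_K(\xi,\eta)=\Big(\frac{K^2}{\chi(\xi)^2}|z|^2
+\kappa^2\frac{K^4}{\chi(\xi)^4}\tau^2\Big)^{1/2}.
\]
It suffices to show that $v(\xi)-v(\eta)\le\varphi_{K_0}(\xi,\eta)$ for all such $\xi,\eta$.
Suppose that this is false. Then
\[
\Phi(\xi,\eta,K)=\Big(2-\frac1K\Big)\big(v(\xi)-v(\eta)-\varphi_K(\xi,\eta)\big)
\]
has a positive supremum on $D_1\times\overline{D_2}\times[K_0,\infty)$. Where $\Phi>0$ we have
$\varphi_K<\frac12$, and hence $d_H(\xi,\eta)\le2\kappa^{-1/2}\chi(\xi)/K\le1$. As $v$ is
uniformly continuous, $\chi(\xi)/K$ stays away from $0$ along a maximizing sequence. The
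supremum is therefore attained at some $(\bar\xi,\bar\eta,K)$, with $\bar\eta\in D_2$ and
$\bar\eta\ne\bar\xi$. Let $v_1=v(\bar\xi)$, $v_2=v(\bar\eta)$ and
$N=\varphi_K(\bar\xi,\bar\eta)$. At the maximum $\partial_K\Phi\le0$, and
$\partial_K\varphi_K\le2\varphi_K/K$. This gives $K^{-2}(v_1-v_2-N)\le4N/K$, so that
\begin{equation}\label{gap}
0<N<v_1-v_2\le\min\{\tfrac12,\,5KN\}.
\end{equation}

We now rescale as in Remark \ref{scaling}, with $\xi_0=\bar\xi$ and
$r=\chi(\bar\xi)/K\le1/K$. The function $\varphi_K$ becomes
\[
\varphi=\big(g(\xi)^2|z|^2+\kappa^2g(\xi)^4\tau^2\big)^{1/2},\qquad
g(\xi)=\frac{\chi(\xi_0)}{\chi(\xi_0\circ\delta_r\xi)} .
\]
We keep the notation $\bar\xi=0$, $\bar\eta$ for the rescaled maximum point, and use the
indices $1$, $2$ for the values of the rescaled coefficients at $\bar\xi$, $\bar\eta$. From now
on $(z,\tau)=\bar\eta^{-1}\circ\bar\xi$, and
\[
\lambda:=\kappa^2\tau,\qquad\mu:=\frac1{\kappa K}\le1 .
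\]
Then $N^2=|z|^2+\kappa^2\tau^2$, $|\lambda|\le\kappa N$ and $|(z,\tau)|\le N/\kappa$. We have
$g(0)=1$ and $|\grad g(0)|+|\hess g(0)|\le C\mu$. By Remark \ref{scaling} and \eqref{gap},
\begin{equation}\label{coeff}
\begin{gathered}
|\Gamma_i|+|B_i|\le C\mu,\qquad|a_1-a_2|+|\Gamma_1-\Gamma_2|\le C\mu N,\\
\Big|\frac{B_1}{1-v_1}-\frac{B_2}{1-v_2}\Big|+|f_1-f_2|
\le\frac{C}{K^2}\Big(\frac N\kappa+v_1-v_2\Big)\le C\mu N,
\end{gathered}
\end{equation}
where $f_1,f_2$ are the values of the right hand side of the rescaled equation \eqref{eqv}.
Lemma \ref{sums} with $\nu=\mu N$ provides $S_1,S_2$ such that the matrices
\[
M_i=-a_i^TS_ia_i+\mathcal L(v_i,a_i^Tp_i)+Z_i,\qquad Z_i:=\Gamma_ip_i+\frac{B_i}{1-v_i},
\]
satisfy
\begin{equation}\label{upper}
F(M_1)-F(M_2)\le f_1-f_2\le C\mu N .
\end{equation}

\emph{Step 3: a rotation.} Let
\[
\vartheta=\frac{\lambda}{4b^2},\qquad U=\cos\vartheta\,I+\sin\vartheta\,J\in\U .
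\]
We estimate $U^TM_1U-M_2$ from below. For a unit vector $e$ let $e_1=a_1Ue$ and $e_2=a_2e$.
Since $a_1^TJa_1=J$,
\[
|e_1-e_2|\le b|\vartheta|+C\mu N,\qquad
\ip{Je_2}{e_1}=\ip{Je}{Ue}+O(\mu N)=\sin\vartheta+O(\mu N).
\]
We have $\lambda\sin\vartheta\ge\frac12\lambda\vartheta$, so Lemma \ref{twopoint} in the
appendix gives
\[
N\varphi''(e_1,e_2)\le4b^2\vartheta^2-4\lambda\sin\vartheta+C(\kappa^2|z|^2+\mu N^2)
\le-\frac{\lambda^2}{4b^2}+C(\kappa^2|z|^2+\mu N^2).
\]
Consequently
\begin{equation}\label{second}
-U^Ta_1^TS_1a_1U+a_2^TS_2a_2\ge
\frac1N\Big(\frac{\lambda^2}{4b^2}-C\kappa^2|z|^2-C\mu N^2\Big)I .
\end{equation}

Next let $q_1=U^Ta_1^Tp_1$ and $q_2=a_2^Tp_2$. From Lemma \ref{twopoint}, \eqref{coeff} and
$|\vartheta|\le|\lambda|\le\kappa N\le\frac12$ we get
\[
\frac{|z|}N\le|p_2|\le\frac{2|z|}N,\qquad\frac{|z|}{bN}\le|q_2|\le\frac{2b|z|}{N},\qquad
|p_1-p_2|+|q_1-q_2|\le C(\kappa|z|+\mu N).
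\]
Since $\mathcal L$ is quadratic in $q$, it follows that
$|\mathcal L(v_1,q_1)-\mathcal L(v_1,q_2)|\le C(\kappa|z|^2/N+\mu N)$. On the other hand
\eqref{monotone} and \eqref{gap} give
$\mathcal L(v_1,q_2)-\mathcal L(v_2,q_2)\ge\frac N2|q_2|^2I$. Hence
\begin{equation}\label{first}
U^T\mathcal L(v_1,a_1^Tp_1)U-\mathcal L(v_2,a_2^Tp_2)\ge
\frac1N\Big(\frac{|z|^2}{2b^2}-C\kappa|z|^2-C\mu N^2\Big)I .
\end{equation}
Finally $|U^TZ_1U-Z_2|\le2|\vartheta||Z_1|+|Z_1-Z_2|\le C\mu N$, by \eqref{coeff}.

We add this to \eqref{second} and \eqref{first}, and fix $\kappa$ so small that the total
coefficient of $|z|^2/N$ is at least $1/(4b^2)$. Since $|z|^2+\lambda^2\ge\kappa^2N^2$, we
obtain
\[
U^TM_1U-M_2\ge N\Big(\frac{\kappa^2}{4b^2}-C\mu\Big)I .
\]
Recall that $\mu\le1/(\kappa K_0)$. For $K_0$ large, \eqref{F1} and \eqref{F2} give
$F(M_1)-F(M_2)\ge N\kappa^2/(8b^2)$, and this contradicts \eqref{upper}.
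\end{proof}

\begin{lem}\label{vertical}
Let $w$ solve \eqref{flat} in $\h^n$, and suppose that
$|w(\xi)-w(\eta)|\le L\,d_H(\xi,\eta)$ for all $\xi,\eta$. Then $w$ does not depend on $t$.
\end{lem}

\begin{proof}
For $|s|\le\frac12$ consider the map
\[
\psi_s(z,\omega)=\Big(\frac{\sqrt{1-s^2}\,z}{1+s\omega},\,\frac{\omega+s}{1+s\omega}\Big),
\]
which corresponds to the matrix
$(1-s^2)^{-1/2}\left(\begin{smallmatrix}1&s\\ s&1\end{smallmatrix}\right)\in SL(2,\R)$. The
function
\[
w_s=w\circ\psi_s+\log\frac{\sqrt{1-s^2}}{|1+s\omega|}
\]
solves \eqref{flat} in a neighborhood of $\overline{D_1}=\{|\omega|\le1\}$. By \eqref{dist},
\[
d_H(\psi_s(\xi),\xi)^2=
\frac{\big|\,s(1-|\omega|^2)+2i|z|^2(1-\sqrt{1-s^2})\,\big|}{|1+s\omega|}.
\]
On $\partial D_1$ the first term in the numerator vanishes, so
$d_H(\psi_s(\xi),\xi)\le2|s|$ there. The logarithm in the definition of $w_s$ is at most
$2|s|$ on $\overline{D_1}$. Thus $w_s\le w+2(L+1)|s|$ on $\partial D_1$, and by Lemma
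\ref{comparison} the same holds in $D_1$. At the origin this reads
$w(0,s)+\frac12\log(1-s^2)\le w(0,0)+2(L+1)|s|$, whence
\[
\limsup_{s\to0}\frac{w(0,s)-w(0,0)}{|s|}\le2(L+1).
\]
We apply this to $w(\xi\circ\delta_R\,\cdot)$, whose Lipschitz constant is $RL$. For every
$\xi=(z,t)$ and $R>0$ we get
\[
\limsup_{s\to0}\frac{w(z,t+s)-w(z,t)}{|s|}\le\frac{2(RL+1)}{R^2}.
\]
Letting $R\to\infty$, we conclude that the continuous function $w(z,\cdot)$ is both
nonincreasing and nondecreasing.
\end{proof}

\begin{lem}\label{liplio}
Let $w$ be as in Lemma \ref{vertical}. If $F(\Lambda_*)\ne0$, then $w$ is constant.
\end{lem}

\begin{proof}
By Lemma \ref{vertical}, $w=w(z)$ is an $L$-Lipschitz function on $\R^{2n}$. On functions of $z$
alone, $\grad$ and $\hess$ are the Euclidean gradient and Hessian.

\emph{Step 1: sublinear growth.} We claim that
\begin{equation}\label{sublinear}
|w(z)-w(z_0)|\le C|z-z_0|^{2/3}\qquad\text{for all }z,z_0\in\R^{2n}.
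\end{equation}
Suppose first that $F(\Lambda_*)>0$, and choose $s_0>0$ with $F(\Lambda_*-s_0I)>0$. For
$\nu>0$ the function $w-\nu|z-z_0|^2$ attains its maximum at some $z_1$, and the equation gives
$F(-2\nu I+4\nu^2|z_1-z_0|^2\Lambda_*)\le0$. Hence $2\nu|z_1-z_0|^2\le1/s_0$, and
\[
w(z)\le w(z_1)+\nu|z-z_0|^2\le w(z_0)+L(2s_0\nu)^{-1/2}+\nu|z-z_0|^2 .
\]
Taking $\nu=|z-z_0|^{-4/3}$, and then exchanging $z$ and $z_0$, we get \eqref{sublinear}. If
$F(\Lambda_*)<0$ we choose $s_0$ with $F(\Lambda_*+s_0I)<0$ and argue in the same way at a
minimum of $w+\nu|z-z_0|^2$.

\emph{Step 2: an extremal pair.} Suppose that $w$ is not constant. For small $\alpha>0$ the
function
\[
\Phi(z,z')=w(z)-w(z')-\alpha|z-z'|
\]
has a positive supremum $\Phi_0$. By \eqref{sublinear}, $\Phi_0$ is finite and $|z-z'|$ is
bounded along a maximizing sequence. Replacing $w$ by a locally uniform limit of translates of
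$w$ minus constants, we may assume that $\Phi_0$ is attained, say at $(z_0,z_0')$. The limit is
again an $L$-Lipschitz solution satisfying \eqref{sublinear}.

Let $\Pi(z)=w(z)^2-\frac{\alpha^2}8|z|^2$. By \eqref{sublinear}, $\Pi\to-\infty$ at infinity.
For $\e>0$ the function $\Phi(z,z')+\e\Pi(z)$ therefore attains its maximum at some
$(z_\e,z_\e')$, and
\[
\Pi(z_\e)\ge\Pi(z_0),\qquad\Phi(z_\e,z_\e')\ge\Phi_0-O(\e).
\]
So, as $\e\to0$, the points $z_\e$ stay bounded and $|z_\e-z_\e'|\ge\Phi_0/(2L)$. Here and below
the constants in $O(\cdot)$ do not depend on $\e$.

\emph{Step 3: a rotation and a dilation.} For small $\e$ and near $z_\e$, the function
$\tilde w=w+\e\Pi$ is obtained from $w$ by a smooth increasing change of unknown. We apply Lemma
\ref{sums} to $\tilde w$ and $w$, with $\varphi=\alpha|z-z'|$ and $\nu=\e^2$. Here
$p_1=p_2=p$ with $|p|=\alpha$, and $\varphi''(e_1,e_2)\le O(1)|e_1-e_2|^2$. Put
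\[
k=1+2\e w(z_\e),\qquad q=k^{-1}\big(p+\tfrac{\e\alpha^2}4z_\e\big)=p+O(\e).
\]
Writing \eqref{flat} in terms of $\tilde w$ and multiplying by $k$, we get
$F(M_1)\le0\le F(M_2)$ for
\[
M_1=-S_1+2\e\,q\otimes q-\tfrac{\e\alpha^2}4I+\Lambda(\sqrt k\,q),\qquad
M_2=-S_2+\Lambda(p).
\]
The group $\{cU:c>0,\ U\in\U\}$ acts smoothly and transitively on $\R^{2n}\setminus\{0\}$. Hence
it contains an element $V=I+O(\e)$ with $V^T(\sqrt k\,q)=\sqrt{1-\e}\;p$. Taking $e_1=Ve$ and
$e_2=e$ in Lemma \ref{sums}, we find $V^TS_1V-S_2\le O(\e^2)I$. By \eqref{equiv} and
\eqref{Lineq},
\[
V^TM_1V-M_2\ge\e\Big(2p\otimes p-\Lambda(p)-\frac{\alpha^2}4I\Big)-O(\e^2)I
\ge\Big(\frac{\e\alpha^2}4-O(\e^2)\Big)I .
\]
For small $\e$, \eqref{F2} gives $F(V^TM_1V)>0$. Then $F(M_1)>0$ by \eqref{F1}, a contradiction.
\end{proof}

We can now remove the assumption on the oscillation from Lemma \ref{lipschitz}.

\begin{pro}\label{main}
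Let $F(\Lambda_*)\ne0$ and $b\ge1$. There are $r_0,C>0$, depending only on $n$, $F$ and $b$,
such that every $w\in C^0(\overline{D_2})$ which solves an equation of class $b$ in $D_2$
satisfies
\[
|w(\xi)-w(\eta)|\le C|\eta^{-1}\circ\xi|\qquad\text{for all }\xi,\eta\in D_{r_0}.
\]
\end{pro}

\begin{proof}
For $\xi\in\overline{D_1}$ let
\[
r_w(\xi)=\sup\Big\{r\in(0,1]:\osc_{D_r(\xi)}w\le\tfrac14\Big\}.
\]
This function is positive, and it is $1$-Lipschitz for $d_H$ by the triangle inequality. By Lemma
\ref{lipschitz} and Remark \ref{scaling}, it is enough to bound $r_w(0)$ from below.

Suppose that $r_{w_j}(0)\to0$ for a sequence of solutions $w_j$ of equations of class $b$. Let
$\xi_j$ maximize $(1-\rho)/r_{w_j}$ on $\overline{D_1}$, let $2R_j$ be the maximum, and let
$r_j=r_{w_j}(\xi_j)$. Then $R_j\to\infty$ and $r_j\to0$. On $D_{R_jr_j}(\xi_j)$ we have
$1-\rho\ge\frac12(1-\rho(\xi_j))$, and therefore $r_{w_j}\ge r_j/2$. Thus, for large $j$, the
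functions $\tilde w_j(\xi)=w_j(\xi_j\circ\delta_{r_j}\xi)-w_j(\xi_j)$ satisfy
\[
\tilde w_j(0)=0,\qquad\osc_{D_1}\tilde w_j=\tfrac14,\qquad
\osc_{D_{1/2}(\xi)}\tilde w_j\le\tfrac14\quad\text{for all }\xi\in D_{R_j}.
\]
By Lemma \ref{lipschitz} and Remark \ref{scaling},
$|\tilde w_j(\xi)-\tilde w_j(\eta)|\le C(n,b)\,d_H(\xi,\eta)$ whenever $\xi\in D_{R_j}$ and
$d_H(\xi,\eta)<\frac18$. A subsequence of $\tilde w_j$ converges locally uniformly to a
nonconstant function $w_\infty$ on $\h^n$. This function is globally Lipschitz for $d_H$, because
$d_H$ is comparable to the Carnot--Carath\'eodory distance, which is a length metric.

By Remark \ref{scaling} the rescaled coefficients $\Gamma$, $B$, $f$ tend to zero. Along a further
subsequence the rescaled matrices $a$ converge locally uniformly to a constant matrix $a_\infty$
with $a_\infty^TJa_\infty=J$. By the stability of viscosity solutions,
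\[
F\big(-a_\infty^T\,\hess w_\infty\,a_\infty+\Lambda(a_\infty^T\grad w_\infty)\big)=0
\qquad\text{in }\h^n .
\]
The map $(z,t)\mapsto(a_\infty z,t)$ is a bi-Lipschitz automorphism of $\h^n$. Hence
$w_\infty(a_\infty z,t)$ is a nonconstant Lipschitz solution of \eqref{flat} in $\h^n$, which
contradicts Lemma \ref{liplio}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{liouville}}]
Let $F(\Lambda_*)\ne0$ and let $w$ solve \eqref{flat} in $\h^n$. Fix $\xi$ and apply Proposition
\ref{main} to $w\circ\delta_R$. For large $R$ we get $|w(\xi)-w(0)|\le C|\delta_{1/R}\xi|$, and
the right hand side tends to $0$ as $R\to\infty$. Conversely, if $F(\Lambda_*)=0$, then
$w=\ip{e_*}{z}$ is a nonconstant solution, since $\A[w]=\Lambda_*$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{gradient}}}\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{gradient}}]
Fix a point of $\Omega$. By Darboux's theorem for contact forms, there are coordinates centered at
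this point, defined near a closed ball $\overline{D_{2r}}$ with $r\le1$ and with image in $\Omega$,
in which
\[
\theta=dt+2\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j).
\]
The fields $X_1,\dots,X_{2n}$ span $\ker\theta$. Choose a smooth orthonormal frame with
$E_{n+j}=\mathcal JE_j$ and write $E_i=\sum_ka_{ki}X_k$. Both $d\theta(E_i,E_j)$ and
$d\theta(X_i,X_j)$ are equal to $4J_{ij}$, and so $a^TJa=J$.

In the frame $E_i$ the horizontal gradient of $w$ is $a^T\grad w$, where $\grad$ and $\hess$ now
refer to $\h^n$. The Tanaka--Webster connection $\nabla$ preserves $\ker\theta$. Hence the matrix
\[
\tfrac12\big(E_iE_j+E_jE_i-\nabla_{E_i}E_j-\nabla_{E_j}E_i\big)w
\]
differs from $a^T\,\hess w\,a$ by a linear function of $\grad w$ with smooth coefficients. So $w$
solves \eqref{general} in $D_{2r}$, with $f=0$ if $h\equiv0$, and otherwise with
\[
f(\xi,s)=h(\xi)\exp\big(2\min\{s,\textstyle\sup_\Omega w\}\big).
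\]
Recall that $e^{2w}=u^{2/n}$, and note that $|\xi-\eta|$ and $|\eta^{-1}\circ\xi|$ are comparable
on $D_{2r}$. The equation is therefore of class $b$, with $b$ depending only on the chart, the
frame, $B$ and $b_0$. By Remark \ref{scaling} and Proposition \ref{main}, $w$ is Lipschitz on
$D_{rr_0}$, and neither this ball nor the Lipschitz constant depends on $u$ or $h$. Finitely many
such balls cover $\overline{\Omega'}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{harnack}}]
By dilation we may take $R=1$. The gradient bound is Theorem \ref{gradient} with $M=\h^n$, $B=0$
and $h=0$. It bounds the Euclidean gradient of $\log u$ on the convex set $D_{1/2}$, and the
Harnack inequality follows.
\end{proof}

\section{\textbf{Proof of Theorem \ref{bocher}}}\label{sec5}

In this section $F$ also satisfies \eqref{F3}. Lemma \ref{radial} in the appendix provides two
families of barriers. By \eqref{gamma}, the functions
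\[
W_{c_1,c_2}:=\frac1\gamma\log\big(c_1+c_2\rho^{-2\gamma}\big),\qquad c_1,c_2\ge0,\quad c_1+c_2>0,
\]
solve \eqref{flat} in $\h^n\setminus\{0\}$. Since $\tr(\Lambda_*+\frac12e_*\otimes e_*)<0$, the
functions
\begin{equation}\label{sub}
2\log(c_1+c_2/\rho),\qquad c_1c_2<0,
\end{equation}
are subsolutions where they are defined.

\begin{lem}\label{strong}
A continuous supersolution of \eqref{flat} on a connected open set $\Omega$ which attains its
minimum is constant.
\end{lem}

\begin{proof}
We may assume $\min w=0$. Suppose that $w(\xi)>0$ and $\overline{D_R(\xi)}\subset\Omega$, and
translate $\xi$ to the origin. Choose $r<R$ with $w>0$ on $\overline{D_r}$. For $c>0$ the solution
$W_{1,c}-\frac1\gamma\log(1+cR^{-2\gamma})$ is strictly decreasing in $\rho$ and vanishes on
$\partial D_R$. If $c$ is small, it lies below $w$ on $\partial D_r$. Lemma \ref{comparison} gives
$w>0$ in $D_R$. Hence the open set $\{w>0\}$ is also closed in $\Omega$, and so it is empty.
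\end{proof}

\begin{lem}\label{removable}
Let $w$ solve \eqref{flat} in $D_1\setminus\{0\}$ and be bounded near $0$. Let $w_*$ and $w^*$ be
its extensions to $D_1$ by the lower and the upper limit at $0$. Then $w_*$ is a supersolution in
$D_1$. If $\gamma>0$, then $w^*$ is a subsolution in $D_1$.
\end{lem}

\begin{proof}
Suppose that $\psi\in C^2$ touches $w_*$ from below at $0$ and that $F(\A[\psi])(0)<0$. After
subtracting $|\xi|^4$ from $\psi$, we may assume that the contact is strict. Choose $r_1$ and then
$\e$ small. For every $\zeta\in\R^{2n+1}$ with $|\zeta|\le\e$, the function
$\psi_\zeta=\psi+\ip{\zeta}{\xi}$ then satisfies $F(\A[\psi_\zeta])<0$ in $D_{r_1}$ and
$\psi_\zeta<w$ on $\partial D_{r_1}$. The minimum of $w_*-\psi_\zeta$ on $\overline{D_{r_1}}$ can
thus only be attained at $0$. As $\zeta$ is arbitrary,
\begin{equation}\label{cone}
w_*\ge\psi+\e|\xi|\qquad\text{in }D_{r_1}.
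\end{equation}
For $r<r_1$ and $\nu>0$ let
\[
\Psi=\psi+\frac\e{2r}|z|^2+\nu\log\frac\rho r\qquad\text{on }\overline{D_r}\setminus\{0\}.
\]
The horizontal gradient of the first two terms is bounded independently of $r$. With
$p=\grad\log\rho$, Lemma \ref{radial} and \eqref{Lineq} give
\[
\A[\Psi]\le\Big(C-\frac\e r\Big)I+2\nu\Big(\Lambda(p)+\frac32\nu|p|^2I\Big),
\]
where $C$ does not depend on $r$ or $\nu$. Fix $r$ with $\e/r\ge C+1$. Since $F(\Lambda_*)<0$, we
have $F(\A[\Psi])\le-1$ for all small $\nu$. So $w-\Psi$ has no local minimum in
$D_r\setminus\{0\}$. It tends to $+\infty$ at $0$, and by \eqref{cone} it is at least
$c_r:=\frac\e2\min_{\partial D_r}|\xi|>0$ on $\partial D_r$. Therefore $w\ge\Psi+c_r$. Letting
$\nu\to0$ and then $\xi\to0$, we get $w_*(0)\ge\psi(0)+c_r$, a contradiction.

If $\gamma>0$, then $F(-\Lambda_*)>0$. Suppose that $\psi$ touches $w^*$ from above at $0$ and that
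$F(\A[\psi])(0)>0$. The same tilting gives $w^*\le\psi-\e|\xi|$. The function
$\Psi=\psi-\frac\e{2r}|z|^2-\nu\log(\rho/r)$ satisfies
\[
\A[\Psi]\ge\Big(\frac\e r-C\Big)I+2\nu\Big(-\Lambda(p)-\frac32\nu|p|^2I\Big),
\]
so $F(\A[\Psi])\ge1$ for small $r$ and $\nu$. As before this leads to the contradiction
$w^*(0)\le\psi(0)-c_r$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{bocher}}]
We first prove i). Let $m(r)=\min_{\partial D_r}w$. By Corollary \ref{harnack}, the functions
$w\circ\delta_r$ are uniformly Lipschitz on each compact subset of $\h^n\setminus\{0\}$ as
$r\to0$. Since $\partial D_1$ is connected,
\begin{equation}\label{spheres}
\max_{\partial D_r}w\le m(r)+C\qquad\text{for }0<r\le\tfrac12 .
\end{equation}

We compare $w$ with the subsolutions \eqref{sub}. They tend to $-\infty$ on one boundary sphere, so
Lemma \ref{comparison} is applied on slightly smaller annuli. First,
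$w\ge m(\frac12)+2\log(1-r/\rho)$ for $r<\rho<\frac12$. Letting $r\to0$, we see that $w$ is bounded
from below near $0$. Second,
\[
w-2\log(1/\rho-2)\ge m(r)-2\log(1/r-2)\qquad\text{for }r<\rho<\tfrac12 .
\]
Thus the right hand side is nondecreasing in $r$, and the limit
\[
\ell:=\lim_{r\to0}\big(m(r)+2\log r\big)\in[-\infty,\infty)
\]
exists.

\emph{Case 1: $\ell$ is finite.} Every sequence $r\to0$ has a subsequence along which
$w\circ\delta_r+2\log r$ converges locally uniformly to a solution $w_0$ of \eqref{flat} in
$\h^n\setminus\{0\}$. The minimum of $w_0+2\log\rho$ on each sphere $\partial D_R$ is $\ell$. So the
Kelvin transform of $w_0$ attains its minimum $\ell$, and it is constant by Lemma \ref{strong}. It
follows that $w+2\log\rho\to\ell$ at $0$, that is, $\rho^{Q-2}u\to e^{n\ell}$.

\emph{Case 2: $\ell=-\infty$ and $\gamma>0$.} By \eqref{spheres}, $w+2\log\rho\to-\infty$ at $0$. Let
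$c=\max_{\partial D_{1/2}}e^{\gamma w}$. For each $\nu>0$ we have $w\le W_{c,\nu}$ on
$\partial D_{1/2}$ and near $0$, and hence in $D_{1/2}\setminus\{0\}$. Letting $\nu\to0$, we find that
$w$ is bounded there. Lemmas \ref{removable} and \ref{comparison} give $w^*\le w_*$ in $D_{1/2}$. So
$w$ extends to a continuous solution in $D_1$.

\emph{Case 3: $\ell=-\infty$ and $\gamma<0$.} Choose $c$ so large that $W_{0,c}\le w$ on
$\partial D_{1/2}$. For $\nu>0$ the function $W_{\nu,c}\le W_{0,c}$ is bounded near $0$. If $w$ were
unbounded near $0$, then by \eqref{spheres} we would have $m(r_j)\to\infty$ for some $r_j\to0$. Lemma
\ref{comparison} would give $w\ge W_{\nu,c}$ in $D_{1/2}\setminus\{0\}$ for all $\nu$, and so
$\ell>-\infty$. Hence $w$ is bounded near $0$, and $w_*$ is a supersolution in $D_1$ by Lemma
\ref{removable}. For $\xi\in D_{1/4}\setminus\{0\}$ the function
\[
\frac1\gamma\log\big(e^{\gamma w(\xi)}+c'\,d_H(\cdot,\xi)^{-2\gamma}\big)
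\]
is continuous, solves \eqref{flat} away from $\xi$, and equals $w$ at $\xi$. It lies below $w$ on
$\partial D_{1/2}$ if $c'$ is large, independently of $\xi$. By Lemma \ref{comparison} in
$D_{1/2}\setminus\{\xi\}$, its value at $0$ is at most $w_*(0)$. Letting $\xi\to0$, we obtain
$w^*(0)\le w_*(0)$. So $w$ has a finite limit at $0$, and i) is proved.

\smallskip
We turn to ii). We already know that the functions $W_{c_1,c_2}$ are solutions. Let $w$ be any
solution in $\h^n\setminus\{0\}$, and apply i) to $w$ and to $\hat w$. At each of the two ends $0$ and
$\infty$, either $w$ or $w+2\log\rho$ has a finite limit. Consequently the limits
\[
c_1=\lim_{\rho^{-2\gamma}\to0}e^{\gamma w},\qquad
c_2=\lim_{\rho^{-2\gamma}\to\infty}\rho^{2\gamma}e^{\gamma w}
\]
exist in $[0,\infty)$. Comparing $w$ with $W_{c_1+\nu,\,c_2+\nu}$ on large annuli and letting
$\nu\to0$, we get
\begin{equation}\label{onesided}
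e^{\gamma w}\le c_1+c_2\rho^{-2\gamma}.
\end{equation}
If $c_1c_2>0$, comparison with $W_{c_1-\nu,\,c_2-\nu}$ gives the opposite inequality, and we are done.

If $c_1c_2=0$, we may assume $c_2=0$, because the Kelvin transform exchanges $c_1$ and $c_2$. Then
$c_1>0$ by \eqref{onesided}. When $\gamma>0$, \eqref{onesided} shows that $w$ is bounded from above.
By i) it extends to a solution in $\h^n$, and it is constant by Theorem \ref{liouville}. When
$\gamma<0$, \eqref{onesided} says that $w$ is everywhere at least as large as its finite limit at
$0$. Then $w$ is constant by Lemmas \ref{removable} and \ref{strong}.
\end{proof}

\section{\textbf{Appendix}}\label{app}

\begin{lem}\label{twopoint}
Let $\kappa,\mu\in(0,1]$ and
\[
\varphi(\xi,\eta)=\big(g(\xi)^2|z|^2+\kappa^2g(\xi)^4\tau^2\big)^{1/2},\qquad
(z,\tau)=\eta^{-1}\circ\xi ,
\]
with $g\in C^2$. Consider a pair $\xi\ne\eta$ with $g(\xi)=1$ and
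$|\grad g(\xi)|+|\hess g(\xi)|\le C_0\mu$. Put $N=\varphi(\xi,\eta)$ and $\lambda=\kappa^2\tau$. Then,
in the notation of \eqref{expansion},
\[
\Big|p_1-\frac{z+2\lambda Jz}N\Big|\le C\mu N,\qquad p_2=\frac{z-2\lambda Jz}N,
\]
and
\[
N\varphi''(e_1,e_2)\le2|e_1-e_2|^2-4\lambda\ip{Je_2}{e_1}
+C\big(\kappa^2|z|^2+\mu N^2\big)\big(|e_1|^2+|e_2|^2\big),
\]
where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
We may assume $|e_1|^2+|e_2|^2=1$. Replace $\xi$, $\eta$ by $\xi\circ(se_1,0)$, $\eta\circ(se_2,0)$, and
denote by primes the derivatives at $s=0$. By the group law, $(z,\tau)$ becomes
\[
z(s)=z+s(e_1-e_2),\qquad\tau(s)=\tau+2s\ip{Jz}{e_1+e_2}-2s^2\ip{Je_2}{e_1}.
\]
We have $\frac12\varphi^2=g^2P_1+g^4P_2$, with $P_1=\frac12|z(s)|^2$ and
$P_2=\frac12\kappa^2\tau(s)^2$. At $s=0$ one has $P_1+P_2=\frac12N^2$ and
\begin{align*}
P_1'&=\ip{z}{e_1-e_2},&P_1''&=|e_1-e_2|^2,\\
P_2'&=2\lambda\ip{Jz}{e_1+e_2},&
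P_2''&=4\kappa^2\ip{Jz}{e_1+e_2}^2-4\lambda\ip{Je_2}{e_1}.
\end{align*}
Moreover $g'=\ip{\grad g}{e_1}$ and $|g'|+|g''|\le C_0\mu$. The formulae for $p_1$ and $p_2$ follow from
$N\varphi'=P_1'+P_2'+g'(2P_1+4P_2)$. Next,
\[
N\varphi''\le\big(\tfrac12\varphi^2\big)''
=P_1''+P_2''+g'(4P_1'+8P_2')+(g^2)''P_1+(g^4)''P_2 .
\]
Here $|4g'P_1'|\le|e_1-e_2|^2+C\mu^2N^2$. Since $|z|\le N$ and $|\lambda|\le N$, the term $8g'P_2'$ and
the last two terms are bounded by $C\mu N^2$.
\end{proof}

\begin{lem}\label{radial}
On $\h^n\setminus\{0\}$ let $p=\grad\log\rho$. Then $\hess\log\rho=-2\Lambda(p)$. Moreover, for
$\beta\ne0$ and wherever $c_1+c_2\rho^{-2\beta}>0$,
\[
\A\Big[\frac1\beta\log\big(c_1+c_2\rho^{-2\beta}\big)\Big]
=-\frac{4c_1c_2\,\rho^{-2\beta}}{(c_1+c_2\rho^{-2\beta})^2}\,
\big(\Lambda(p)+\beta\,p\otimes p\big).
\]
\end{lem}

\begin{proof}
Differentiation gives $p=\rho^{-4}(|z|^2z+tJz)$ and
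\[
\hess\log\rho=\rho^{-4}\big(|z|^2I+2z\otimes z+2Jz\otimes Jz\big)-4p\otimes p .
\]
The first identity follows, because $|p|^2=\rho^{-4}|z|^2$ and
$p\otimes p+Jp\otimes Jp=\rho^{-4}(z\otimes z+Jz\otimes Jz)$. Hence a function $W(s)$ of $s=\log\rho$
satisfies
\[
\A[W]=W'(W'+2)\Lambda(p)-W''\,p\otimes p .
\]
For $W=\frac1\beta\log(c_1+c_2e^{-2\beta s})$ one has $W''=-\beta W'(W'+2)$, and $W'(W'+2)$ is the
scalar factor in the statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M.~Bardi and A.~Goffi, \emph{Liouville results for fully nonlinear equations modeled on
H\"ormander vector fields. I. The Heisenberg group}, arXiv:2006.06612.

\bibitem{Ba} G.~Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations},
Differential Integral Equations 4 (1991), 241--262.

\bibitem{BP} I.~Birindelli and J.~Prajapat, \emph{Nonlinear Liouville theorems in the Heisenberg group
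via the moving plane method}, Comm. Partial Differential Equations 24 (1999), 1875--1890.

\bibitem{CLN} L.~Caffarelli, Y.Y.~Li and L.~Nirenberg, \emph{Some remarks on singular solutions of
nonlinear elliptic equations III: viscosity solutions including parabolic operators}, Comm. Pure Appl.
Math. 66 (2013), 109--143.

\bibitem{CLMR} G.~Catino, Y.Y.~Li, D.D.~Monticelli and A.~Roncoroni, \emph{A Liouville theorem in the
Heisenberg group}, preprint, 2023.

\bibitem{CGY} S.-Y.A.~Chang, M.~Gursky and P.~Yang, \emph{An a priori estimate for a fully nonlinear
equation on four-manifolds}, J. Anal. Math. 87 (2002), 151--186.

\bibitem{CLL} B.Z.~Chu, Y.Y.~Li and Z.~Li, \emph{Liouville theorems for conformally invariant fully
nonlinear equations. I}, arXiv:2311.07542.

\bibitem{CIL} M.G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second
order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

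\bibitem{FV} J.~Flynn and J.~V\'etois, \emph{Liouville-type results for the CR Yamabe equation in the
Heisenberg group}, arXiv:2310.14048.

\bibitem{GW} P.~Guan and G.~Wang, \emph{Local estimates for a class of fully nonlinear equations arising
from conformal geometry}, Int. Math. Res. Not. (2003), 1413--1432.

\bibitem{GV} M.~Gursky and J.~Viaclovsky, \emph{Fully nonlinear equations on Riemannian manifolds with
negative curvature}, Indiana Univ. Math. J. 52 (2003), 399--419.

\bibitem{JL} D.~Jerison and J.M.~Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group
and the CR Yamabe problem}, J. Amer. Math. Soc. 1 (1988), 1--13.

\bibitem{Ke} W.S.~Kendall, \emph{Coupling all the L\'evy stochastic areas of multidimensional Brownian
motion}, Ann. Probab. 35 (2007), 935--953.

\bibitem{Lee} J.M.~Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. 110 (1988),
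157--178.

\bibitem{LL} A.~Li and Y.Y.~Li, \emph{On some conformally invariant fully nonlinear equations}, Comm. Pure
Appl. Math. 56 (2003), 1416--1464.

\bibitem{JLi} J.~Li, \emph{Classification of positive entire solutions of the CR Yamabe equation on the
Heisenberg group}, arXiv:2608.10642.

\bibitem{Li} Y.Y.~Li, \emph{Local gradient estimates of solutions to some conformally invariant fully
nonlinear equations}, Comm. Pure Appl. Math. 62 (2009), 1293--1326.

\bibitem{LM} Y.Y.~Li and D.D.~Monticelli, \emph{On fully nonlinear CR invariant equations on the Heisenberg
group}, J. Differential Equations 252 (2012), 1309--1349; arXiv:1011.0092.

\bibitem{LN} Y.Y.~Li and L.~Nguyen, \emph{Harnack inequalities and B\^ocher-type theorems for conformally
invariant, fully nonlinear degenerate elliptic equations}, Comm. Pure Appl. Math. 67 (2014), 1843--1876.

\bibitem{LNW} Y.Y.~Li, L.~Nguyen and B.~Wang, \emph{Comparison principles and Lipschitz regularity for some
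nonlinear degenerate elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{LW} Y.Y.~Li and B.~Wang, \emph{Comparison principles for some fully nonlinear sub-elliptic
equations on the Heisenberg group}, Anal. Theory Appl. 35 (2019).

\bibitem{Liu} C.~Liu, \emph{CR Yamabe equation on the Heisenberg group via the method of moving spheres},
arXiv:2512.22458.

\bibitem{W} B.~Wang, \emph{A Liouville-type theorem for fully nonlinear CR invariant equations on the
Heisenberg group}, Commun. Contemp. Math. 24 (2022).

\bibitem{ZZ} W.~Zhang and Q.~Zhou, \emph{A Liouville theorem for the $2$-Hessian equation on the Heisenberg
group}, arXiv:2509.08415.

\end{thebibliography}

\end{document}
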